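\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}

\def\G{{\mathcal G}}
\def\cP{{\mathcal P}}
\def\cB{{\mathcal B}}
\def\cT{{\mathcal T}}
\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\bfd{{\bf d}}
\def\eps{\epsilon}
\def\Ent{\operatorname{Ent}}
\def\Var{\operatorname{Var}}

\title{The giant component of random hypergraphs with arbitrary specified degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix $k\ge 3$, and choose a simple $k$-uniform hypergraph on $[n]$ uniformly at random among those with degree sequence $\bfd$. We determine when it has a giant component, for every $\bfd$ for which the model is defined. This is the hypergraph counterpart of a theorem of Joos, Perarnau, Rautenbach and Reed.

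In the same generality, we prove that the giant component is unique and we find its order up to $o(n)$. If the average degree is bounded and the maximum degree is $o(n^{1-1/k})$, then the order is given by a Molloy--Reed type formula. That formula can fail for larger degrees, and we replace it by one obtained from an entropy maximisation problem.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge 3$. For a sequence $\bfd=(d_1,\ldots,d_n)$ of positive integers, we write $\G_k(n,\bfd)$ for the set of simple $k$-uniform hypergraphs on $[n]$ in which vertex $i$ lies in exactly $d_i$ edges. Here \emph{simple} means that the edges are distinct sets of $k$ distinct vertices. We call $\bfd$ \emph{feasible} if such a hypergraph exists, and then $G$ denotes a uniformly random member of $\G_k(n,\bfd)$. The usual way to study $G$ is through the configuration model~\cite{bollobas}. Vertex $i$ is given $d_i$ points, the points are placed at random into boxes of $k$ slots each, and every box is read as an edge. If much of the total degree sits on a few vertices, then this procedure creates many repeated edges and need not resemble $G$. Little is known about $\G_k(n,\bfd)$ for such sequences. Its size has been estimated only when the degrees are small or fairly regular~\cite{BG,GIMM,KLW}. Moreover, unlike for graphs, feasibility is NP-complete~\cite{DLMO}, and the degree sequences of $k$-uniform hypergraphs are not the lattice points of a polytope~\cite{liu}.

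Our aim is to solve the giant component problem for $G$ in spite of these obstacles. Informally, we prove the following.
\begin{center}
For every feasible $\bfd$, the hypergraph $G$ has at most one giant component,\\ and the order of its largest component is determined by $\bfd$ up to $o(n)$.
\end{center}

We need some notation. Assume that $d_1\le\cdots\le d_n$, and let
\[
\Delta=d_n,\qquad M=\sum_{i=1}^n d_i,\qquad m=M/k,\qquad N_j=|\{i: d_i=j\}|.
\]
Thus $G$ has $m$ edges. Let $L_1\ge L_2$ be the numbers of vertices in the two largest components of $G$. A \emph{cut edge} is an edge whose deletion increases the number of components.

Asymptotic statements refer to a sequence $\bfd=\bfd(n)$ with $n\to\infty$, and a.a.s.\ stands for ``with probability tending to 1''. We write ``a.a.s.\ $X=a_n+o(n)$'' if $(X-a_n)/n\to0$ in probability. Implicit constants may depend on $k$, and on the bound for $M/n$ when one is assumed. Logarithms are natural and $0\log 0=0$. In proving convergence we freely pass to subsequences. In particular, we may always assume that either $M/n\to\infty$ or $M=O(n)$.

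\subsection{Main results}

\subsubsection{Existence of a giant component}

The phase transition of the binomial random hypergraph was located by Schmidt-Pruzan and Shamir~\cite{SS}. For random graphs with specified degrees, Molloy and Reed~\cite{MR1,MR2} found the threshold and the order of the giant component under regularity assumptions. These were weakened by Janson and Luczak~\cite{JL} and by Bollob\'as and Riordan~\cite{BR}. Joos, Perarnau, Rautenbach and Reed~\cite{JPRR} then settled the existence question for all degree sequences of graphs. They also proposed extending the known results on the orders of the two largest components to arbitrary degree sequences.

For $k\ge 3$, the closest results that we know of concern random bipartite graphs, which can be read as incidence graphs of hypergraphs whose edges may repeat. Gamarnik and Misra~\cite{GM} and Maitra~\cite{maitra} treated multipartite graphs under second moment assumptions. Van der Hofstad, Komj\'athy and Vadon~\cite{HKV} treated the bipartite configuration model when the degree distribution converges together with its mean. None of these results allows vertices of unbounded degree to carry a positive proportion of $M$.

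Our first theorem needs no such assumption. It uses the following analogue of a parameter from~\cite{JPRR}. Let $i_0$ be the least index with $\sum_{i\le i_0}d_i((k-1)d_i-k)>0$, and let $i_0=n$ if there is none. Put
\[
R=R(\bfd)=\sum_{i\ge i_0}d_i .
\]

\begin{thm}\label{thm:exist}
Let $\bfd$ be feasible.
\begin{enumerate}
\item[(a)] If $R=o(M)$ then a.a.s.\ $L_1=o(n)$.
\item[(b)] For every $\eps>0$ there is $\gamma=\gamma(k,\eps)>0$ such that if $R\ge\eps M$ then a.a.s.\ $L_1\ge\gamma n$.
\end{enumerate}
\end{thm}

\subsubsection{Uniqueness of the giant component}

Given an integer $K\ge1$, discard one component of $G$ with the greatest number of edges. Let $W_K$ be the total number of edges in those remaining components that have more than $kK$ edges.

\begin{thm}\label{thm:unique}
There are constants $C=C(k)$ and $C'=C'(k,K)$ such that, for every feasible $\bfd$,
\begin{enumerate}
\item[(a)] $\ex(n-L_1)\le 2n^2/m$;
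\item[(b)] $\ex W_K\le CK^{-1/3}m+C'm^{2/3}$.
\end{enumerate}
\end{thm}

We have $L_2\le n-L_1$ and $L_2\le k^2K+kW_K$. Using part (a) when $M/n\to\infty$, and part (b) when $M=O(n)$, we obtain the following.

\begin{cor}\label{cor:unique}
For every feasible $\bfd$, a.a.s.\ $L_2=o(n)$. If $M/n\to\infty$ then a.a.s.\ $L_1=n-o(n)$.
\end{cor}

\subsubsection{Order of the giant component}\label{sec:order}

It remains to find $L_1$ when $M=O(n)$. The configuration model predicts $L_1\approx\rho_0 n$, where
\[
\rho_0=1-\frac1n\sum_j N_j\xi_0^{\,j},\qquad\text{and $\xi_0$ is the least root in $[0,1]$ of}\quad
\xi=\Big(\sum_j\frac{jN_j}{M}\,\xi^{j-1}\Big)^{k-1}.
\]

\begin{thm}\label{thm:MR}
Let $\bfd$ be feasible with $M=O(n)$, and suppose that
\begin{equation}\label{nocore}
\sum_{i:\ d_i\ge \eps n^{1-1/k}}d_i=o(n)\qquad\text{for every fixed }\eps>0 .
\end{equation}
Then a.a.s.\ $L_1=\rho_0n+o(n)$.
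\end{thm}

For general $\bfd$ we must record how the edges meet the vertices of large degree. Call a vertex \emph{heavy} if its degree exceeds $\omega=n^{1/10}$, and \emph{light} otherwise. Let $U$ be the set of heavy vertices. The \emph{profile} of a member of $\G_k(n,\bfd)$ consists of
\begin{itemize}
\item the set $A\subseteq\binom Uk$ of its edges inside $U$;
\item for each light $v$, the family $B_v$ of all $S\in\binom U{k-1}$ such that $S\cup\{v\}$ is an edge;
\item for each $S\subseteq U$ with $|S|\le k-2$, the number $c_S$ of edges $e$ with $e\cap U=S$.
\end{itemize}
Write $t_v=d_v-|B_v|$ and $r_S=k-|S|$.

A \emph{fractional profile} is a triple $x=(a,\mu,c)$. Here $a_e\in[0,1]$ for $e\in\binom Uk$; for each light $v$, $\mu_v$ is the law of a random family $B_v\subseteq\binom U{k-1}$ with $|B_v|\le d_v$; and $c_S\ge0$ is real for $S\subseteq U$ with $|S|\le k-2$. We require that
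\begin{align}
\sum_v \ex_{\mu_v}t_v&=\sum_S r_Sc_S, \label{con1}\\
\sum_{e\ni u}a_e+\sum_v\ex_{\mu_v}|\{S\in B_v: u\in S\}|+\sum_{S\ni u}c_S&=d_u\qquad\text{for all }u\in U.\label{con2}
\end{align}
Let $T=T(x)$ be the common value in~\eqref{con1}. The fractional profiles form a compact convex polytope $\cP$. We regard profiles as points of $\cP$, with $a$ the indicator of $A$ and each $\mu_v$ a point mass. Summing the constraints gives
\begin{equation}\label{total}
\sum_e a_e+\sum_v\ex_{\mu_v}|B_v|+\sum_S c_S=m .
\end{equation}

Let $h(s)=-s\log s-(1-s)\log(1-s)$, and define
\begin{align*}
\Psi_v(\mu_v)&=-\sum_B\mu_v(B)\log\big(\mu_v(B)\,(d_v-|B|)!\big),\\
\Phi(x)&=\sum_e h(a_e)+\sum_v\Psi_v(\mu_v)+\sum_S c_S\big(1-\log(r_S!\,c_S)\big)+T\log T-T .
\end{align*}
Finally, let $n_j=n_j(x)$ be the sum of $\mu_v(\emptyset)$ over the light vertices $v$ of degree $j$. If $T=0$, put $\rho(x)=1$. Otherwise put
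\begin{equation}\label{rho}
\rho(x)=1-\frac1n\sum_j n_j\xi(x)^j,\quad\text{where $\xi(x)$ is the least root in $[0,1]$ of}\quad
\xi=\frac{kc_\emptyset}{T}\Big(\sum_j\frac{jn_j}{T}\,\xi^{j-1}\Big)^{k-1}.
\end{equation}
This root exists because $kc_\emptyset\le T$ and $\sum_j jn_j\le T$.

\begin{thm}\label{thm:order}
For every feasible $\bfd$, the function $\Phi$ has a unique maximiser $x^*$ on $\cP$. If $M=O(n)$ then a.a.s.\ $L_1=\rho(x^*)n+o(n)$.
\end{thm}

\begin{remark}
Corollary~\ref{cor:unique} and Theorem~\ref{thm:order} together cover all feasible sequences, and show that $(L_1-\ex L_1)/n\to0$ in probability without exception. Both uniqueness and concentration fail for $k=2$, as random $2$-regular graphs show. We do not treat $k=2$ or growing $k$, and we do not determine the orders of components with $o(n)$ vertices.
\end{remark}

\subsection{Degree sequences for which the configuration model is accurate}

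Condition~\eqref{nocore} holds if $\Delta=o(n^{1-1/k})$. It also holds, whatever the value of $\Delta$, if the degree of a uniformly random vertex is uniformly integrable.

The bound $o(n^{1-1/k})$ cannot be relaxed to $O(n^{1-1/k})$. Take the complete $k$-uniform hypergraph on $p=\lfloor n^{1/k}\rfloor$ vertices. Join each of $n-p$ new vertices by one edge to $k-1$ of the old vertices, spreading these edges evenly. Then $M=O(n)$ and $\Delta=O(n^{1-1/k})$. In any hypergraph with these degrees, at most $\binom pk$ edges avoid the new vertices and at most $n-p$ edges meet them. Both bounds must be attained, so $G$ is always connected. However, $\xi_0\ge (N_1/M)^{k-1}$, so $\rho_0$ is bounded away from 1.

\smallskip
In Section~\ref{sec:exist} we deduce Theorem~\ref{thm:exist} from the other results. Theorem~\ref{thm:unique} is proved in Section~\ref{sec:unique}, and Theorems~\ref{thm:MR} and~\ref{thm:order} in Section~\ref{sec:size}.

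\section{Proof of Theorem~\ref{thm:exist}: existence}\label{sec:exist}

We use the following lemma, which is proved in Section~\ref{sec:unique}. Note that a hypergraph on $s$ vertices has fewer than $s$ cut edges, since they all belong to any minimal subhypergraph with the same components.

\begin{lemma}\label{lem:noncut}
Let $X$ be the number of edges of $G$ that are not cut edges. If $0<\delta\le1/2$ then $\ex\big(X1_{\{L_1\le\delta n\}}\big)\le4\delta M$.
\end{lemma}

Let $\bar\rho=\ex L_1/n$. By Corollary~\ref{cor:unique} and Theorem~\ref{thm:order}, $L_1/n-\bar\rho\to0$ in probability. We show that every sequence $\bfd(n)$ has a subsequence on which $R/M$ and $\bar\rho$ either both tend to 0 or are both bounded away from 0. This gives (a). It also gives (b), when applied to a sequence that minimises $\bar\rho$ for each $n$ subject to $R\ge\eps M$.

Give each of the $d_i$ points of vertex $i$ the weight $(k-1)d_i-k$, and list all $M$ points in the order of their vertices. The weights are nondecreasing. They equal $-1$ when $d_i=1$, and are at least 1 otherwise. Let $s$ be the largest integer such that the first $s$ points have total weight at most 0. Then
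\[
s\le 2n\qquad\text{and}\qquad M-s\le R\le M-s+\Delta .
\]
So if $M/n\to\infty$ then $R/M\to1$, and $\bar\rho\to1$ by Corollary~\ref{cor:unique}.

Now assume that $M/n$ converges, and that $N_j/n\to\lambda_j$ and $jN_j/M\to\nu_j$ for every $j$. Then $\sum_j\lambda_j=1$. Put
\[
\nu_\infty=1-\sum_j\nu_j,\qquad \Lambda=\sum_j\nu_j\big((k-1)j-k\big).
\]
Call the sequence \emph{supercritical} if $\nu_\infty>0$ or $\Lambda>0$.

If it is supercritical, then there is a constant $D$ such that the total weight is still $\Omega(M)$ after all weights are capped at $D$. Hence $R\ge M-s=\Omega(M)$. If it is not supercritical, then $\Delta=o(M)$, and for fixed $J$ the points of vertices of degree at most $J$ have total weight at most $o(M)$. Removing the last $o(M)$ of these points leaves total weight at most 0. Thus $s\ge(\sum_{j\le J}\nu_j-o(1))M$ for every $J$, and $R=o(M)$.

We turn to $\bar\rho$. Suppose that $\nu_\infty=0$. Then~\eqref{nocore} holds. By Theorem~\ref{thm:MR} and Lemma~\ref{lem:pairing}(a) below, $\bar\rho\to1-\sum_j\lambda_j\xi^j$, where $\xi$ is the least fixed point of the probability generating function $(\sum_j\nu_jz^{j-1})^{k-1}$. This function is not the identity and has mean $1+\Lambda$. So $\xi<1$ if and only if $\Lambda>0$, as required.

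Finally, suppose that $\nu_\infty>0$ but $\bar\rho\to0$ on a subsequence. For fixed $K$, at least $(\nu_\infty-o(1))m$ edges contain a vertex of degree greater than $kK$. Taking $K$ large in Theorem~\ref{thm:unique}(b), we find that with probability at least $1/2$ some component has at least $\nu_\infty m/2$ edges. For fixed $\delta>0$ we have $L_1\le\delta n$ a.a.s., and then this component has fewer than $\delta n$ cut edges. Lemma~\ref{lem:noncut} gives $(1/2-o(1))(\nu_\infty m/2-\delta n)\le4\delta M$, which is false for small $\delta$. \qed

\section{Proof of Theorem~\ref{thm:unique}: uniqueness}\label{sec:unique}

We use McKay's switching method~\cite{mckay}. A $k$-set that meets two components of $G$ cannot be an edge of $G$. Hence an exchange of vertices between different components preserves simplicity, whatever the degrees are. Switchings between components were used for graphs in~\cite{JPRR} and in~\cite{GO}.

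\subsection{Proofs of Theorem~\ref{thm:unique}(a) and Lemma~\ref{lem:noncut}}

Let $e\ni v$ and $f\ni w$ be edges in different components of $G$. Replacing them by $e'=e-v+w$ and $f'=f-w+v$ gives some $G'\in\G_k(n,\bfd)$. The edge $e'$ is a cut edge of $G'-f'$. Also, $(G',f',v,e',w)$ determines $G$ and the switching.

For Theorem~\ref{thm:unique}(a), fix $v$ and let $X_v$ be the number of edges outside its component. There are $d_vX_vk$ switchings on $G$ that use $v$. Each $G'$ is produced by at most $d_vnk$ of them, since there are $d_v$ choices of $f'$, at most $n$ of $e'$, and $k$ of $w$. Hence $\ex X_v\le n$. If $u$ and $v$ lie in different components then $X_u+X_v\ge m$, which has probability at most $2n/m$. Summing over $u$ proves (a).

For Lemma~\ref{lem:noncut}, suppose that $L_1\le\delta n$, and use only switchings in which $f$ is not a cut edge. There are at least $Xkn/2$ of these. Now $e'$ and $f'$ lie in one component of $G'$, and this component has at most $2\delta n$ vertices. Given $G'$, there are thus $M$ choices of $(f',v)$, at most $2\delta n$ of $e'$, and $k$ of $w$. Comparing the two counts proves the lemma. \qed

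\subsection{Proof of Theorem~\ref{thm:unique}(b)}

A \emph{piece} is a connected set of exactly $K$ edges. An edge $e$ of a hypergraph $F$ is a \emph{fork} if $F-e$ contains three edge-disjoint pieces, each containing a vertex of $e$, which do not all lie in one component of $F-e$. The next claim is in the spirit of the trifurcation count of Burton and Keane~\cite{BK}.

\begin{claim}\label{c:fork}
A hypergraph with at most $m$ edges has at most $24m/K$ forks.
\end{claim}

Call an edge of $G$ \emph{large} if its component has more than $kK$ edges. We first attach a piece to each large edge. Form a graph on the edge set of $G$ by listing the edges at each vertex and joining consecutive ones. This graph has maximum degree at most $2k$, and its components are the edge sets of the components of $G$. For each large $e$, choose a connected set $Q(e)\ni e$ of size $kK+1$ in it. The degree bound shows that each $Q(e)$ meets $Q(f)$ for only $O_K(1)$ edges $f$. As a hypergraph, $Q(e)-e$ has at most $k$ connected parts, and each contains a vertex of $e$. So it includes a piece $P(e)$ containing a vertex $v(e)\in e$.

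Consider the triples $(e_1,e_2,e_3)$ of large edges such that the component of $e_3$ contains neither $e_1$ nor $e_2$, and the sets $Q(e_i)$ are pairwise disjoint. At least $W_K$ large edges lie outside any given component, so there are at least $W_K^3-O_K(m^2)$ such triples.

Given such a triple, write $v_i=v(e_i)$. As $k\ge3$, we can take distinct $z_1,z_2\in e_3-v_3$. If $v_1\ne v_2$, replace the three edges by
\[
e_1'=e_1-v_1+z_1,\qquad e_2'=e_2-v_2+z_2,\qquad e_3'=e_3-z_1-z_2+v_1+v_2 .
\]
If $v_1=v_2$, exchange only $v_1$ and $z_1$, and put $e_2'=e_2$. The altered edges meet two components of $G$ and have different intersections with $e_3$. So the result $G'$ lies in $\G_k(n,\bfd)$. Since $v_1,v_2,v_3\in e_3'$, the pieces $P(e_i)$ show that $e_3'$ is a fork of $G'-e_1'-e_2'$.

Conversely, given $G'$, there are at most $m^2$ choices of $(e_1',e_2')$, and then at most $24m/K$ choices of $e_3'$ by Claim~\ref{c:fork}. There are $O(1)$ choices of $e_1,e_2,e_3\subseteq e_1'\cup e_2'\cup e_3'$. Therefore
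\[
\ex W_K^3\le O(m^3/K)+O_K(m^2),
\]
and (b) follows by Jensen's inequality. \qed

\begin{proof}[Proof of Claim~\ref{c:fork}]
Fix three pieces for each fork. Mark the edges independently with probability $1/K$, and let $Z$ be the number of marks. Call a fork \emph{good} if each of its pieces contains a mark. This has probability at least $(1-\exp(-1))^3>1/4$. So it suffices to show that there are always at most $6Z$ good forks.

Let $\Gamma$ be the vertex--edge incidence graph. Let $\cT$ be a minimal forest in $\Gamma$ that contains all marks and connects any two marks that are connected in $\Gamma$. All leaves of $\cT$ are marked. So at most $2Z$ nodes of $\cT$ are marked or have degree at least 3, and deleting these nodes leaves at most $2Z$ paths. A good fork separates two marks of its component, so it lies in $\cT$.

Suppose that three good forks $f_1,f_2,f_3$ lie in this order on one of the paths. Deleting $f_1$ splits its tree of $\cT$ into two parts. These lie in different components of $\Gamma-f_1$, because $f_1$ separates two marks. The same holds for $f_3$. Thus every path in $\Gamma$ from $f_2$ to a mark passes through $f_1$ or $f_3$. But one of the three pieces of $f_2$ contains neither $f_1$ nor $f_3$, and it contains a mark. This contradiction shows that there are at most $2Z+2\cdot2Z$ good forks.
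\end{proof}

\section{Proofs of Theorems~\ref{thm:MR} and~\ref{thm:order}: order of the giant}\label{sec:size}

\subsection{Proof techniques}

Assume throughout that $M=O(n)$, except in Lemma~\ref{lem:stable}, which holds for all feasible $\bfd$. Let $Y_K$ be the number of vertices in components with at most $K$ edges. Then
\[
n-Y_{kK}-kW_K\le L_1\le n-Y_{kK}+k^2K .
\]
So Theorem~\ref{thm:unique}(b) gives the following implication, with convergence in probability:
\begin{equation}\label{reduce}
\text{if $Y_K/n\to\sigma_K$ for every $K$, and $\sigma_K\uparrow\sigma$, then $L_1/n\to1-\sigma$.}
\end{equation}
This passage from small components to the giant is standard; see~\cite{BR,hofstad}.

Given its profile, $G$ is described by a configuration model, in which $Y_K$ is exponentially concentrated. It therefore suffices to count hypergraphs up to factors of $\exp(o(n))$. For Theorem~\ref{thm:MR} we do so by switchings. For Theorem~\ref{thm:order} we use entropy maximisation, as Barvinok and Hartigan~\cite{BH} did for dense graphs. There are two further difficulties here: $\Phi$ is not concave, and a fractional profile need not be close to any actual hypergraph. We overcome the first by a Poisson bound for the variables $t_v$. For the second, we correct degrees by switching with edges made of light vertices. If such edges are scarce then so are small components, and no counting is needed.

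\subsection{Small components of a random pairing}

Fix a profile. Give each light vertex $v$ a set of $t_v$ points. For each $S$, take $c_S$ boxes of \emph{type} $S$, each with $r_S$ slots. Points, boxes and slots are labelled. A \emph{pairing} is a bijection from the $T$ points to the $T$ slots. It produces a hypergraph, possibly with repetitions, whose edges are the members of $A$, the sets $S\cup\{v\}$ with $S\in B_v$, and one edge for each box. The edge of a box consists of its type and the owners of its points. Every member of $\G_k(n,\bfd)$ with this profile is produced by exactly
\begin{equation}\label{mult}
\prod_v t_v!\ \prod_S c_S!\,(r_S!)^{c_S}
\end{equation}
pairings. Declaring all vertices light gives the configuration model, where $T=kc_\emptyset=M$, $n_j=N_j$ and $\rho=\rho_0$. The next lemma covers this case too.

\begin{lemma}\label{lem:pairing}
Suppose that $x=x(n)\in\cP$ satisfies
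\begin{equation}\label{limits}
T/n\to\tau>0,\qquad kc_\emptyset/T\to\pi,\qquad n_j/n\to\lambda_j\quad\text{for every }j .
\end{equation}
Let $\xi$ be the least fixed point in $[0,1]$ of $\phi(z)=\pi(\sum_j j\lambda_jz^{j-1}/\tau)^{k-1}$, and let $\sigma=\sum_j\lambda_j\xi^j$.
\begin{enumerate}
\item[(a)] We have $\rho(x)\to1-\sigma$.
\item[(b)] There are $\sigma_K\uparrow\sigma$, depending only on the limits in~\eqref{limits}, with the following property. If $x$ is a profile, then for fixed $K$ and $\eps>0$ a uniformly random pairing satisfies $\pr(|Y_K-\sigma_Kn|>\eps n)\le\exp(-\Omega(n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side of the equation for $\xi(x)$ in~\eqref{rho} converges to $\phi$ uniformly on compact subsets of $[0,1)$. We have $\phi(z)>z$ on $[0,\xi)$. Since $k\ge3$, the power series $\phi$ is not the identity. It is convex with $\phi(1)\le1$, so $\phi(z)<z$ on $(\xi,1)$. Hence $\xi(x)\to\xi$. As $\sum_{j>J}n_j\le M/J$ for every $J$, this proves (a).

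Call a light vertex $v$ \emph{free} if $B_v=\emptyset$. For large $n$, a component with at most $K$ edges consists of free vertices of degree at most $kK$, joined by boxes of type $\emptyset$. Expose the component of a free vertex one box at a time, stopping once it is known to have more than $K$ edges. Only $O_K(1)$ points are exposed, so a vertex is met twice with probability $o(1)$. At each step, the next point lands in a box of type $\emptyset$ whose other slots hold new free vertices of degrees $j_1,\ldots,j_{k-1}$ with probability
\[
\pi\prod_{i=1}^{k-1}\frac{j_i\lambda_{j_i}}{\tau}+o(1).
\]
This creates $\sum_i(j_i-1)$ further points to expose. Thus the exploration converges to a branching process with offspring generating function $\phi$, where the missing mass $1-\phi(1)$ stands for infinitely many children. Its individuals correspond to edges. Let $q_{j,K}$ be the probability that this process, started from $j$ individuals, has at most $K$ individuals in total. Then $\ex Y_K/n\to\sigma_K:=\sum_j\lambda_jq_{j,K}$, and $q_{j,K}\uparrow\xi^j$ as $K\to\infty$.

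Exchanging two points changes $Y_K$ by at most $b=2k^2K$. The bounded differences inequality for random permutations (see~\cite{mcdiarmid}) gives $\pr(|Y_K-\ex Y_K|\ge y)\le2\exp(-y^2/(2Tb^2))$, and (b) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:MR}}

By Lemma~\ref{lem:pairing}, \eqref{mult} and~\eqref{reduce}, it suffices to show that the configuration model is simple with probability $\exp(-o(n))$.

Call a vertex \emph{small} if its degree is at most $2M/n$. There are at least $n/2$ small vertices. A box is \emph{bad} if it repeats a vertex or has the same vertices as another box. It is \emph{clean} if it consists of $k$ distinct small vertices and shares at most one vertex with every other box. The \emph{defect} of a pairing is $m$ minus the number of distinct $k$-sets that occur as boxes. The defect is at most the number of bad boxes, and it vanishes exactly for simple pairings.

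Fix $\eps>0$. By~\eqref{nocore}, only $o(n)$ boxes contain a vertex of degree at least $\eps n^{1-1/k}$. A given box is bad and contains no such vertex with probability at most
\[
O(n^{-1/k})+m\,k!\Big(\frac{\eps n^{1-1/k}}{M-2k}\Big)^k=o(1)+O(\eps^k).
\]
So the expected defect is $o(n)$. A given box is clean with probability at least $4\eta$, for some constant $\eta>0$. Hence there is $b_0=o(n)$ such that, with probability at least $\eta/2$, the defect is at most $b_0$ and at least $3\eta m$ boxes are clean.

We reduce the defect by a switching. Take a bad box, with vertices $u_1,\ldots,u_k$. Choose clean boxes $e_1,\ldots,e_k$ such that no box meets two of them, and no box meets one of them and contains a small $u_j$. These conditions exclude $O(1)$ choices for each $e_i$. For each $i$, exchange the $i$th point of the bad box with the first point of $e_i$. Each of the $k+1$ altered boxes now has distinct vertices and, as $k\ge3$, contains a pair of vertices found in no other box. So the defect falls by exactly 1. At most $C_0=O(1)$ boxes cease to be clean.

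Let $\Omega_b$ be the set of pairings with defect $b$ and at least $2\eta m+C_0b$ clean boxes. For $b\ge1$, each member of $\Omega_b$ admits at least $b(\eta m)^k$ switchings, all leading into $\Omega_{b-1}$. Each pairing is produced by at most $m^{k+1}$ switchings. So $|\Omega_b|\le|\Omega_{b-1}|\,\eta^{-k}m/b$, and
\[
\frac{\eta}{2}\,M!\le\sum_{b\le b_0}|\Omega_b|\le|\Omega_0|\sum_{b\le b_0}\frac{(\eta^{-k}m)^b}{b!}=\exp(o(n))\,|\Omega_0| .
\]
All pairings in $\Omega_0$ are simple, which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:order}}

We deduce the theorem from three lemmas, which are proved afterwards. For $x,x'\in\cP$ let
\[
\|x-x'\|=\sum_v\sum_B|\mu_v(B)-\mu_v'(B)|+\sum_S|c_S-c_S'| .
\]

\begin{lemma}\label{lem:stable}
The function $\Phi$ has a unique maximiser $x^*$ on $\cP$, and every $x\in\cP$ satisfies
\[
\Phi(x^*)-\Phi(x)\ge\frac{\|x-x^*\|^2}{4(k+1)(n+m)} .
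\]
\end{lemma}

\begin{lemma}\label{lem:upper}
Let $\cB\subseteq\G_k(n,\bfd)$ be a nonempty set on which $T$ is constant, and let $\bar x\in\cP$ be the average of the profiles of its members. Suppose that, for every profile, a uniformly random pairing produces a member of $\cB$ with probability at most $q$. Then $\log|\cB|\le\Phi(\bar x)+\log q+O(\log n)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
If some point of $\cP$ has $c_\emptyset\ge n/\log n$, then $\log|\G_k(n,\bfd)|\ge\Phi(x^*)-o(n)$.
\end{lemma}

Let $x(G)$ be the profile of $G$. We first show that, under the hypothesis of Lemma~\ref{lem:lower},
\begin{equation}\label{conc}
\text{a.a.s.}\quad Q(x(G))=Q(x^*)+o(n)\qquad\text{for each }Q\in\{T,c_\emptyset,n_1,n_2,\ldots\}.
\end{equation}
Each such $Q$ is linear and satisfies $|Q(x)-Q(x^*)|\le k\|x-x^*\|$. Fix $\eps>0$, and let $\cB$ be the set of hypergraphs with $Q\ge Q(x^*)+\eps n$ and a given value of $T$. If $\cB$ is nonempty then $\|\bar x-x^*\|\ge\eps n/k$. The three lemmas, with $q=1$, give $\pr(G\in\cB)\le\exp(-\Omega(n))$. We sum over the at most $M+1$ values of $T$ and treat the lower tail in the same way. This proves~\eqref{conc}.

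Suppose that $c_\emptyset(x^*)=o(n)$. Then a.a.s.\ $c_\emptyset(x(G))=o(n)$, either by~\eqref{conc} or because the hypothesis of Lemma~\ref{lem:lower} fails. For fixed $K$ and large $n$ we have $Y_K\le kc_\emptyset(x(G))$. So a.a.s.\ $L_1=n-o(n)$ by~\eqref{reduce}. This agrees with the theorem: either $T(x^*)=0$ and $\rho(x^*)=1$, or~\eqref{rho} gives
\[
1-\rho(x^*)\le \xi(x^*)T(x^*)/n\le kc_\emptyset(x^*)/n=o(1).
\]

Otherwise we may assume that $c_\emptyset(x^*)=\Omega(n)$ and that $x^*$ satisfies~\eqref{limits}. By~\eqref{conc} and a diagonal argument, there are sets of profiles $\cP_n$ such that a.a.s.\ $x(G)\in\cP_n$, and every sequence chosen from these sets satisfies~\eqref{limits} with the same limits as $x^*$. Fix $K$ and $\eps>0$. Let $\cB$ be the set of hypergraphs with profile in $\cP_n$, a given value of $T$, and $|Y_K-\sigma_Kn|>\eps n$. Lemma~\ref{lem:pairing}(b), applied to the worst profile in each $\cP_n$, allows us to take $q=\exp(-\Omega(n))$ in Lemma~\ref{lem:upper}. Since $\Phi(\bar x)\le\Phi(x^*)$, Lemma~\ref{lem:lower} gives $\pr(G\in\cB)\le\exp(-\Omega(n))$. Summing over $T$ shows that $Y_K/n\to\sigma_K$ in probability. The theorem follows from~\eqref{reduce} and Lemma~\ref{lem:pairing}(a). \qed

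\subsection{Proof of Lemma~\ref{lem:stable}}

The constraints~\eqref{con1} and~\eqref{con2} involve $\mu_v$ only through its \emph{marginals} $\mu_v(S\in B_v)$. Call $\mu_v$ \emph{optimal} if it maximises $\Psi_v$ among the laws with the same marginals.

\begin{claim}\label{c:optimal}
Under an optimal $\mu_v$, the indicators of the events $S\in B_v$ have pairwise nonpositive covariances. Moreover, $\Var t_v\le\ex t_v$, and $\log\ex\exp(\theta t_v)\le(\exp(\theta)-1)\ex t_v$ for all real $\theta$.
\end{claim}

Let $x^*$ be any maximiser and let $T^*=T(x^*)$. Let $x_i$ range over the quantities $a_e$, $1-a_e$, $\mu_v(B)$ and $c_S$. Then
\[
\Phi(x)=-\sum_ix_i\log x_i+T\log T+(\text{a linear function of }x).
\]

We first show that if $T^*=0$, then $T$ vanishes on all of $\cP$. Suppose instead that $T(x)>0$. By moving $x$ towards $x^*$, we may assume that $\ex_{\mu_v}t_v\le1$ for all $v$. The part of a unit cube in which the coordinate sum lies in $[d_v-1,d_v]$ has only integral vertices. So, without changing any marginals, we may assume that $t_v\in\{0,1\}$ under every $\mu_v$. As $\theta\downarrow0$,
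\[
\Phi(x^*+\theta(x-x^*))-\Phi(x^*)=\Big(\sum_{i:\ x_i^*=0}x_i-T(x)\Big)\theta\log(1/\theta)+O(\theta).
\]
The coordinates $\mu_v(B)$ with $|B|<d_v$ vanish at $x^*$, and at $x$ they sum to $T(x)$. The coordinates $c_S$ also vanish at $x^*$, and at $x$ their sum is positive. So the bracket is positive, contradicting maximality.

We now adapt Csisz\'ar's Pythagorean inequality~\cite{csiszar}. Let $D(s,t)=s\log(s/t)-s+t$, with $D(0,t)=t$ and $D(s,0)=\infty$ for $s>0$. Take any $x\in\cP$. Write $\sum_iD(x_i,x_i^*)=D_a+D_\mu+D_c$ according to the kind of coordinate, and put $D_T=D(T(x),T^*)$. By the previous paragraph, $D_T$ is finite. The right derivative of $\Phi(x^*+\theta(x-x^*))$ at $\theta=0$ equals $\Phi(x)-\Phi(x^*)+D_a+D_\mu+D_c-D_T$. It is at most 0, so
\begin{equation}\label{gap}
\Phi(x^*)-\Phi(x)\ge D_a+D_\mu+D_c-D_T .
\end{equation}

We bound $D_T$ in two ways. First, $T=\sum_Sr_Sc_S$, so the log-sum inequality gives $D_T\le kD_c$. Second, by Jensen's inequality,
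\[
\sum_BD(\mu_v(B),\mu_v^*(B))\ge\theta\,\ex_{\mu_v}t_v-\log\ex_{\mu_v^*}\exp(\theta t_v)\qquad\text{for all real }\theta .
\]
Each $\mu_v^*$ is optimal. Summing over $v$ and using Claim~\ref{c:optimal}, we get $D_\mu\ge\theta T(x)-(\exp(\theta)-1)T^*$. The supremum of the right-hand side over $\theta$ is $D_T$, so $D_T\le D_\mu$. Together the two bounds give $D_T\le\frac k{k+1}(D_\mu+D_c)$, and~\eqref{gap} becomes
\[
\Phi(x^*)-\Phi(x)\ge\frac{D_a+D_\mu+D_c}{k+1}.
\]
This proves uniqueness. Finally, $D(s,t)\ge(\sqrt s-\sqrt t)^2$, and the $\mu$- and $c$-coordinates of any point of $\cP$ sum to at most $n+m$. The Cauchy--Schwarz inequality gives $\|x-x^*\|^2\le4(n+m)(D_\mu+D_c)$. \qed

\begin{proof}[Proof of Claim~\ref{c:optimal}]
Write $d=d_v$ and $t=t_v$. For $\lambda>0$, let $\mu^\lambda$ maximise
\[
\Psi_v(\mu)-\lambda\sum_S\big(\mu(S\in B_v)-\mu_v(S\in B_v)\big)^2
\]
over all laws $\mu$. Any limit point of $\mu^\lambda$ as $\lambda\to\infty$ has the marginals of $\mu_v$ and at least the same value of $\Psi_v$. By strict concavity it equals $\mu_v$. Since $-s\log s$ has infinite slope at 0, the law $\mu^\lambda$ has full support, and the first-order conditions give
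\begin{equation}\label{gibbs}
\mu^\lambda(B)\ \propto\ \frac1{(d-|B|)!}\prod_{S\in B}y_S
\end{equation}
for some $y_S>0$. So it suffices to prove the claim for laws of the form~\eqref{gibbs}.

Let $\alpha_j$ be the coefficient of $z^j$ in $\exp(z)\prod_S(1+y_Sz)$. Given $S\ne S'$, define $\beta_j$ in the same way with the factors for $S$ and $S'$ omitted. Both sequences are log-concave, being convolutions of log-concave sequences without internal zeros. The probabilities that $B_v$ contains both sets, only $S$, only $S'$, or neither, are proportional to
\[
y_Sy_{S'}\beta_{d-2},\qquad y_S\beta_{d-1},\qquad y_{S'}\beta_{d-1},\qquad \beta_d .
\]
So the covariance is nonpositive. Also $\ex\, t(t-1)=\alpha_{d-2}/\alpha_d\le(\alpha_{d-1}/\alpha_d)^2=(\ex t)^2$, that is, $\Var t\le\ex t$.

Tilting by $\exp(\theta t)$ preserves the form~\eqref{gibbs}. Hence $g(\theta)=\log\ex\exp(\theta t)$ satisfies $g''\le g'$ everywhere, so $\exp(-\theta)g'(\theta)$ is nonincreasing. Integrating from 0 gives $g(\theta)\le(\exp(\theta)-1)g'(0)$ for either sign of $\theta$.
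\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:upper} and~\ref{lem:lower}}

We write $\Ent$ for Shannon entropy.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Consider the profile of a uniformly random member of $\cB$, and write $\bar x=(\bar a,\bar\mu,\bar c)$. By the chain rule, subadditivity of entropy and~\eqref{mult},
\begin{align*}
\log|\cB|\le{}&\sum_eh(\bar a_e)+\sum_v\big(\Ent(B_v)-\ex\log t_v!\big)\\
&+\sum_S\big(\Ent(c_S)-\ex\log c_S!-\bar c_S\log r_S!\big)+\log(q\,T!).
\end{align*}
The term for $v$ equals $\Psi_v(\bar\mu_v)$. The relative entropy of $c_S$ with respect to the Poisson law of mean $\bar c_S$ is nonnegative, which says that $\Ent(c_S)-\ex\log c_S!\le\bar c_S(1-\log\bar c_S)$. Stirling's formula for $T!$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We construct a random member of $\G_k(n,\bfd)$ with entropy at least $\Phi(x^*)-o(n)$. We will use the estimate $|y\log y-z\log z|=O((1+|y-z|)\log n)$ for $0\le y,z\le M$.

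\smallskip
\emph{Step 1: choosing a fractional profile.}
The function $\Phi-T\log T$ is concave. It is $O(n\log n)$ on $\cP$, because $|\Psi_v|=O(d_v\log n)$ and there are $O(n^k)$ numbers $a_e$ and $c_S$, with sum at most $m$. Let $x^0\in\cP$ have $c_\emptyset\ge n/\log n$, and put $x=(1-\delta)x^*+\delta x^0$ with $\delta=\log^{-2}n$. Replace each $\mu_v$ by the optimal law with the same marginals, which does not decrease $\Phi$. Then $x=(a,\mu,c)$ satisfies
\[
\Phi(x)\ge\Phi(x^*)-O(n/\log n),\qquad c_\emptyset\ge n/\log^3n .
\]

\smallskip
\emph{Step 2: sampling.}
Let $s=\sum_Sc_S$ and $\ell=\lceil s\rceil$. Make the following choices independently. Put each $e$ into $A$ with probability $a_e$. Draw each $B_v$ from $\mu_v$, and give $v$ a set of $t_v$ points. Take $\ell$ boxes, and give each of them type $S$, and hence $r_S$ slots, with probability $c_S/s$.

Discard the last few points or slots so that equally many, say $T_0$, remain, and match these by a uniformly random bijection. As for a pairing, the outcome defines a multiset $F$ of edges. Boxes with a discarded slot give edges with fewer than $k$ vertices, counted with multiplicity.

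The multiset $F$ determines $A$, every $B_v$, and the contents of the boxes up to order. So it arises from at most $\ell!\prod_vt_v!\prod_{i\le\ell}r_{S_i}!$ outcomes, where $S_i$ is the type of box $i$. Consequently
\[
\Ent(F)\ge\sum_eh(a_e)+\sum_v\Psi_v(\mu_v)+\ell\sum_S\frac{c_S}{s}\log\frac{s}{c_S\,r_S!}-\log\ell!+\ex\log T_0! .
\]
The numbers of points and of slots both have mean $T(x)+O(1)$ and variance $O(n)$, using Claim~\ref{c:optimal} for the points. So $\ex|T_0-T(x)|=O(\sqrt n)$, and Stirling's formula yields
\begin{equation}\label{entF}
\Ent(F)\ge\Phi(x)-O(\sqrt n\log n).
\end{equation}
Similarly, \eqref{total} gives $\ex\big||F|-m\big|=O(\sqrt n)$.

\smallskip
\emph{Step 3: deleting edges.}
First delete the boxes with a discarded slot. Their expected number is $O(\sqrt n)$.

Next delete the boxes that repeat a light vertex or share two light vertices with another box. There are at most $kT_0$ pairs of matched slots lying in a common box, and each vertex has at most $\omega$ points. So the expected number of these boxes is $O(\omega^2)$.

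Finally, delete edges at each heavy vertex $u$ until its degree is at most $d_u$. By~\eqref{con2} and Claim~\ref{c:optimal}, the degree of $u$ in $F$ has mean $d_u+O(1)$ and variance $O(d_u)$. So the expected number of these deletions is $O(\sum_{u\in U}\sqrt{d_u})=O(M/\sqrt\omega)=O(n^{0.95})$.

What remains is a simple $k$-uniform hypergraph with degrees at most $\bfd$ and, say, $m-r$ edges, in which
\begin{equation}\label{linear}
\text{no two light vertices lie in two common edges.}
\end{equation}
Call an edge \emph{light} if all its vertices are light. By Markov's and Chebyshev's inequalities, with probability $1-O(n^{-0.01})$ we made at most $n^{0.96}$ deletions, we have $r\le n^{0.96}$, and at least $n/(2\log^3n)$ light edges remain. Call this event \emph{success}.

\smallskip
\emph{Step 4: correcting the degrees.}
On success, the degrees fall short of $\bfd$ by $kr$ in total. We apply the following switching $r$ times. Choose $k$ units of missing degree, at vertices $u_1,\ldots,u_k$, which need not be distinct. Choose light edges $e_1,\ldots,e_k$ such that no edge meets two of them, and no edge meets one of them and contains a light $u_j$. Pick $v_i\in e_i$, replace each $e_i$ by $e_i-v_i+u_i$, and add the edge $\{v_1,\ldots,v_k\}$.

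This supplies the $k$ missing units and changes no other degree. The newly covered pairs of light vertices are distinct and were not covered before, so~\eqref{linear} persists. Each new edge has $k$ distinct vertices, of which at least $k-1\ge2$ are light. Hence the hypergraph stays simple. The conditions exclude $O(\omega^2)$ choices for each $e_i$, and the whole procedure uses up at most $kr$ light edges, so the choices can always be made.

We end with some $G^\circ\in\G_k(n,\bfd)$. If success does not occur, let $G^\circ$ be a fixed member of $\G_k(n,\bfd)$.

\smallskip
The multiset $F$ can be recovered from $G^\circ$ by a list of edge deletions and insertions. This list has length $O(n^{0.96})$ on success, and at most $|F|+m$ otherwise. Its expected length is therefore $O(n^{0.99})$, and so $\Ent(F\mid G^\circ)=O(n^{0.99}\log n)$. By~\eqref{entF} and Step~1,
\[
\log|\G_k(n,\bfd)|\ge\Ent(G^\circ)\ge\Ent(F)-\Ent(F\mid G^\circ)\ge\Phi(x^*)-o(n).\qedhere
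\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} A. Barvinok and J. A. Hartigan, The number of graphs and a random graph with a given degree sequence, \emph{Random Structures Algorithms} 42 (2013).

\bibitem{BG} V. Blinovsky and C. Greenhill, Asymptotic enumeration of sparse uniform hypergraphs with given degrees, \emph{European J. Combin.} 51 (2016).

\bibitem{bollobas} B. Bollob\'as, A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, \emph{European J. Combin.} 1 (1980).

\bibitem{BR} B. Bollob\'as and O. Riordan, An old approach to the giant component problem, \emph{J. Combin. Theory Ser. B} 113 (2015).

\bibitem{BK} R. M. Burton and M. Keane, Density and uniqueness in percolation, \emph{Comm. Math. Phys.} 121 (1989).

\bibitem{csiszar} I. Csisz\'ar, $I$-divergence geometry of probability distributions and minimization problems, \emph{Ann. Probab.} 3 (1975).

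\bibitem{DLMO} A. Deza, A. Levin, S. M. Meesum and S. Onn, Optimization over degree sequences, \emph{SIAM J. Discrete Math.} 32 (2018).

\bibitem{GM} D. Gamarnik and S. Misra, Giant component in random multipartite graphs with given degree sequences, \emph{Stochastic Systems} 5 (2015).

\bibitem{GO} P. Gao and Y. Ohapkin, Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity, arXiv:2007.02216.

\bibitem{GIMM} C. Greenhill, M. Isaev, T. Makai and B. D. McKay, Degree sequences of sufficiently dense random uniform hypergraphs, arXiv:2106.08100.

\bibitem{hofstad} R. van der Hofstad, The giant in random graphs is almost local, arXiv:2103.11733.

\bibitem{HKV} R. van der Hofstad, J. Komj\'athy and V. Vadon, Phase transition in random intersection graphs with communities, arXiv:1905.06253.

\bibitem{JL} S. Janson and M. Luczak, A new approach to the giant component problem, \emph{Random Structures Algorithms} 34 (2009).

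\bibitem{JPRR} F. Joos, G. Perarnau, D. Rautenbach and B. Reed, How to determine if a random graph with a fixed degree sequence has a giant component, \emph{Probab. Theory Related Fields} 170 (2018).

\bibitem{KLW} N. Kam\v{c}ev, A. Liebenau and N. Wormald, Asymptotic enumeration of hypergraphs by degree sequence, arXiv:2008.07757.

\bibitem{liu} R. I. Liu, Nonconvexity of the set of hypergraph degree sequences, \emph{Electron. J. Combin.} 20 (2013).

\bibitem{maitra} N. Maitra, Multipartite random graphs with given degrees: local limit, revisiting the giant, distances, arXiv:2607.16911.

\bibitem{mcdiarmid} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press.

\bibitem{mckay} B. D. McKay, Subgraphs of random graphs with specified degrees, \emph{Congr. Numer.} 33 (1981).

\bibitem{MR1} M. Molloy and B. Reed, A critical point for random graphs with a given degree sequence, \emph{Random Structures Algorithms} 6 (1995).

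\bibitem{MR2} M. Molloy and B. Reed, The size of the giant component of a random graph with a given degree sequence, \emph{Combin. Probab. Comput.} 7 (1998).

\bibitem{SS} J. Schmidt-Pruzan and E. Shamir, Component structure in the evolution of random hypergraphs, \emph{Combinatorica} 5 (1985).

\end{thebibliography}

\end{document}
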